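\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\beta_1^{(2)}}

\begin{document}
\title{$L^2$-Betti numbers and elementary equivalence of II$_1$ factors}
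\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the first $L^2$-Betti number of Connes and Shlyakhtenko varies among the II$_1$ factors with a given first-order theory. We prove that it cannot increase on passing to an ultrapower. In fact, the ultrapower attains the minimum over all models of the theory, and this minimum is $0$ or $\infty$. It is infinite as soon as one model has generators of free entropy dimension greater than one. It follows that every II$_1$ factor elementarily equivalent to a free group factor has infinite first $L^2$-Betti number. The same holds for every II$_1$ factor elementarily equivalent to an ultraproduct of matrix algebras. The proofs use Baire category and a bound, with constants exponential in the dimension, on the metric entropy of algebraic Lagrangian submanifolds.
\end{abstract}
\maketitle

\section{Introduction}

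\subsection{Background}
Which II$_1$ factors have nonzero $L^2$-homology? For a tracial von Neumann algebra $M$, Connes and Shlyakhtenko \cite{CS} defined
\[\beta_k^{(2)}(M)=\dim_{M\bar\otimes M^{\op}}H_k(M;M\bar\otimes M^{\op}),\]
using algebraic Hochschild homology and L\"uck's dimension function. Let $\cU$ be the algebra of operators affiliated with $M\bar\otimes M^{\op}$, viewed as a bimodule through $x\cdot\xi\cdot y=(x\otimes y^{\op})\xi$. Thom \cite{Thom} showed that $\bone(M)=0$ if and only if every derivation $M\to\cU$ is inner.

Lower bounds are hard to obtain, because a derivation must respect every algebraic identity among the elements of $M$. It cannot be built on a dense subalgebra and extended by continuity: Popa and Vaes \cite{PV} proved that all continuous derivations are inner. Connes and Shlyakhtenko gave evidence that $\bone(L\FF_d)\ge d-1$ by relating their invariant to Voiculescu's free entropy dimension $\delta_0$. Their inequalities concern the algebra of polynomials in the generators, rather than its weak closure. Recently Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} have studied the first $L^2$-cohomology of the free group factors, and have established a dichotomy for $\bone$.

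Here we consider factors for which no convenient generators are available. Two II$_1$ factors are \emph{elementarily equivalent}, written $M\equiv Q$, if they satisfy the same sentences of continuous logic. For example, $M\equiv M^\omega$ for a free ultrafilter $\omega$ on $\mathbb N$. Every equivalence class contains continuum many nonisomorphic separable factors \cite[Theorem 4.3]{FHS3}.

Free entropy has been used to distinguish such classes \cite{CIK}, and has been extended to first-order types \cite{Jek}. However, lower bounds on entropy pass from $M$ \emph{up} to $M^\omega$. A tuple of large entropy in the ultrapower need not lie in $M$, so this does not give a lower bound for the other models of the theory. We will show that lower bounds on $\bone$ pass \emph{down}.

\subsection{Main results}
No separability assumption is made in the following theorems.

\begin{thmA}\label{A}
Let $M$ be a II$_1$ factor. Then
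\[\bone(M^\omega)=\min\{\bone(Q):Q\equiv M\},\]
and this number is $0$ or $\infty$. In particular, if $\bone(M)=0$, then $\bone(M^\omega)=0$.
\end{thmA}

So first-order theories are of two kinds: either all their models have infinite first $L^2$-Betti number, or it vanishes for the ultrapower of every model. Free entropy gives a criterion for the first alternative. We write $\delta_0(X:Q)$ for the free entropy dimension of a self-adjoint tuple $X$ in the presence of $Q$; see \S\ref{S:micro}. If $X$ generates $Q$, this is just $\delta_0(X)$.

\begin{thmA}\label{B}
Let $M\equiv Q$ be II$_1$ factors, and suppose that $\delta_0(X:Q)>1$ for some self-adjoint tuple $X$ in $Q$. Then $\bone(M)=\infty$.

In particular, $\bone(M)=\infty$ whenever $M$ is elementarily equivalent to $L\FF_d$, $2\le d<\infty$, or to a tracial ultraproduct $\prod_\omega M_{n_i}(\CC)$ with $n_i\to\infty$.
\end{thmA}

The content of Theorem \ref{B} is that it covers every model of these theories. We make no claim of priority for the free group factors themselves.

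In these examples we can also say where the derivations are to be found.

\begin{thmA}\label{C}
Let $d\ge2$, and let $M$ be a II$_1$ factor elementarily equivalent to $L\FF_d$ or to a matrix ultraproduct. Then the following holds for a norm-comeager set of $(x_1,\dots,x_d)\in M_{\sa}^d$. For all $\xi_1,\dots,\xi_d\in\cU$, there is a derivation $D:M\to\cU$ with $Dx_j=\xi_j$ for every $j$.
\end{thmA}

\begin{rmk}
According to the preprint \cite{OAI}, all free group factors are isomorphic. The rank of the free group in Theorem \ref{C} can then be chosen independently of the length of the tuple. We do not use this result.
\end{rmk}

Our results fall short of showing that $\bone$ is an invariant of elementary equivalence. By Theorem \ref{A}, what remains is the following.

\begin{question}
Does $\bone(M^\omega)=0$ imply $\bone(M)=0$?
\end{question}

\subsection{Proof ideas}
Let $X$ be a $d$-tuple in $M$. A constraint on the values of derivations at $X$ comes from polynomial equations $f(X,Y)=0$, with auxiliary elements $Y$ in $M$. One differentiates the equations and then eliminates $dY$ by multiplying by an operator $\lambda$.

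As $X$ varies, the number of equations and the norm of $\lambda$ may be unbounded, and then the constraint can disappear in an ultralimit. But suppose that every $X$ is constrained. By Baire's theorem, a single bound works on a dense subset of some ball. Constraints of bounded size survive in the ultrapower, so they hold on the corresponding ball in $(M^\omega)^d$. A linear algebra argument removes the restriction to a ball. This proves the inequality $\bone(M^\omega)\le\bone(M)$.

For Theorem \ref{B}, we have to show that a tuple with many matrix approximations has few constraints. For exact solutions in a fixed dimension, this is Sard's theorem applied to the projection $(X,Y)\mapsto X$. We have only approximate solutions, in dimension tending to infinity, and the rank of a Jacobian is not described by equations of bounded degree.

We get around this by treating $\lambda$ as one more variable. The function $\langle\lambda,f(X,Y)\rangle$ is a polynomial of fixed degree. It generates a Lagrangian submanifold whose points are pairs $(X,\mu)$, where $\mu$ is a constraint at $X$. Since a Lagrangian submanifold has half the ambient dimension,
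\[(\text{dimension of the set of }X)+(\text{dimension of the space of constraints})\le d,\]
in units of $n^2$ for $n\times n$ matrices. We prove a version of this inequality for packing numbers.

Quantitative Sard theorems based on B\'ezout's inequality go back to Yomdin \cite{Yom}. Upper bounds for $\delta_0$ by ranks of Jacobians appear in \cite{CS,Ju2}. The issue here is to make such a bound survive the elimination of $Y$.

\subsection{Structure of the paper}
Section \ref{S:jac} expresses $\bone$ in terms of Jacobians. Section \ref{S:ultra} proves Theorem \ref{A}. Section \ref{S:lag}, which is independent of the rest, contains the estimate for Lagrangian submanifolds. We apply it to matrices in Section \ref{S:micro}, and deduce Theorems \ref{B} and \ref{C} in Section \ref{S:final}.

\section{Differentials and Jacobians}\label{S:jac}

\subsection{The module of differentials}
Let $M$ be a II$_1$ factor and put $N=M\bar\otimes M^{\op}$. We write $\Tr$ for the unnormalized trace on matrices over a tracial von Neumann algebra, and $\rk$ for the trace of the range projection.

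The dimension of a left $N$-module is the supremum of the dimensions of its finitely generated projective submodules. It is additive in exact sequences, and the dimension of a directed union is the supremum of the dimensions \cite[Theorem 6.7]{Luck}.

Let $\Omega$ be the left $N$-module generated by symbols $dx$, depending linearly on $x\in M$, subject to
\[d(xy)=(x\otimes1)\,dy+(1\otimes y^{\op})\,dx.\]
This is the cokernel of the second Hochschild differential. There is therefore an exact sequence
\[0\to H_1(M;N)\to\Omega\to N\to H_0(M;N)\to0.\]
For $X\in M_{\sa}^d$, put
\[\Delta(X:M)=\dim_N(N\,dx_1+\dots+N\,dx_d).\]
Since $M$ is diffuse, $\beta_0^{(2)}(M)=0$ by \cite[\S2]{CS}. Hence
\begin{equation}\label{sup}
1+\bone(M)=\dim_N\Omega=\sup_X\Delta(X:M).
\end{equation}

\subsection{Systems of equations}
For a noncommutative monomial $w$, put $\partial_jw=\sum_{w=ut_jv}u\otimes v^{\op}$, and extend linearly. The Leibniz rule gives $d(f(Z))=\sum_j\partial_jf(Z)\,dz_j$.

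\begin{defn}
A \emph{system} for $X\in M_{\sa}^d$ is a tuple $Y\in M_{\sa}^e$ of contractions, together with self-adjoint polynomials $f=(f_1,\dots,f_m)$ such that $f(X,Y)=0$. Its \emph{Jacobian} is the $m\times(d+e)$ matrix
\[J=(\partial_jf_i(X,Y))=(J_X\ \ J_Y)\]
over $N$. The system has \emph{size $k$} if $e=m=k$, and the degrees and the absolute values of the coefficients of the $f_i$ are at most $k$.
\end{defn}

After adding zero equations and unused variables, any system has size $k$ for all large $k$. This does not change the quantities attached to it below.

\begin{lem}\label{relations}
The module $K=\{\mu\in N^d:\sum\mu_j\,dx_j=0\}$ is the directed union, over all systems for $X$, of the modules
\[\{\lambda J_X:\lambda\in N^m,\ \lambda J_Y=0\}.\]
Consequently,
\[\Delta(X:M)=d-\sup(\rk J-\rk J_Y),\]
where the supremum is over all systems for $X$.
\end{lem}

\begin{proof}
Differentiating $f(X,Y)=0$ shows that each of these modules lies in $K$. They form a directed family because systems can be concatenated.

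The module $\Omega$ can also be presented with generators $dz$, $z\in M_{\sa}$, and one relation $\sum_j\partial_jg(Z)\,dz_j$ for each polynomial identity $g(Z)=0$. Indeed, these relations hold in $\Omega$, and those of degree at most two say that $x+iy\mapsto dx+i\,dy$ is a linear derivation. Taking real and imaginary parts, we may restrict to self-adjoint $g$.

If $\mu\in K$, then $\sum\mu_j\,dx_j$ is a combination of finitely many such relations. Let $Y$ list the elements involved, including the $x_j$. Let $f$ consist of these identities in $Y$, together with the equations identifying each $x_j$ with its copy in $Y$. Then $(\mu,0)$ is a left linear combination of the rows of $J$. Rescaling the variables makes the entries of $Y$ contractions and preserves this property.

Finally, the displayed module is the quotient of the left kernel of $J_Y$ by the left kernel of $J$. Its dimension is $(m-\rk J_Y)-(m-\rk J)$.
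\end{proof}

\subsection{Two lemmas from linear algebra}
A difference of ranks is not semicontinuous in either direction. We approximate it by a quantity which is.

Let $A$ and $B$ be $m\times d$ and $m\times e$ matrices over a tracial von Neumann algebra $P$. Let $q$ be the projection onto $\ker B^*$, put $T=A^*qA$, and define
\[c_k(A,B)=\Tr 1_{[k^{-2},\infty)}(T).\]
This number depends only on the joint $*$-distribution of the entries of $A$ and $B$.

\begin{lem}\label{mult}
\leavevmode
\begin{enumerate}[(i)]
\item As $k\to\infty$, $c_k(A,B)$ increases to
\[\dim_P\{\lambda A:\lambda\in P^m,\ \lambda B=0\}=\rk(A\ \ B)-\rk B.\]
\item $c_k(A,B)$ is the largest trace of a projection $p\in M_d(P)$ for which there is a $d\times m$ matrix $\lambda$ with
\[\lambda A=p,\qquad\lambda B=0,\qquad\|\lambda\|\le k.\]
\item Suppose that uniformly bounded pairs $(A_i,B_i)$ converge to $(A,B)$ in $*$-distribution along $\omega$. Then $c_k(A,B)\ge\lim_\omega c_k(A_i,B_i)$.
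\end{enumerate}
\end{lem}

\begin{proof}
We have $\lambda B=0$ if and only if $\lambda=\lambda q$. So the module in (i) is $P^mqA$, whose dimension is $\rk(qA)=\rk T$. Its dimension is also the stated difference of ranks, as in Lemma \ref{relations}. This proves (i).

If $p$ and $\lambda$ are as in (ii), then $p=A^*q\lambda^*\lambda qA\le k^2T$. Thus $p\wedge1_{[0,k^{-2})}(T)=0$, which gives $\Tr p\le c_k(A,B)$. Equality is attained by $\lambda=g(T)A^*q$, where $g(t)=t^{-1}1_{[k^{-2},\infty)}(t)$. Note that $\lambda\lambda^*=g(T)\le k^2$.

For (iii), choose optimal $p_i$ and $\lambda_i$. These are bounded sequences, so they define matrices over the tracial ultraproduct. They satisfy the conditions in (ii) for the pair represented by $(A_i,B_i)$, and that pair has the same distribution as $(A,B)$.
\end{proof}

\begin{lem}\label{pencil}
Let $X,S\in M_{\sa}^d$ and $s<\Delta(S:M)$. Then $\Delta(X+rS:M)>s$ for all but countably many $r\in\RR$.
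\end{lem}

\begin{proof}
Let $\xi,\sigma:N^d\to\Omega$ send the standard basis to $dX$ and $dS$, respectively. The image of $\sigma$ contains a finitely generated projective module of dimension greater than $s$. Lift it to a submodule $L\subset N^d$ on which $\sigma$ is injective.

Put $K_r=L\cap\ker(\xi+r\sigma)$. We claim that the sum of the $K_r$ is direct. Otherwise, take a shortest relation $\sum v_r=0$ with nonzero $v_r\in K_r$. Applying $\xi$ gives $\sigma(\sum rv_r)=0$, and so $\sum rv_r=0$. A linear combination of these two relations is nontrivial and shorter, a contradiction.

It follows that $\sum_r\dim K_r\le d$, so $\dim K_r=0$ for all but countably many $r$. For such $r$, the image of $\xi+r\sigma$ has dimension at least $\dim L>s$.
\end{proof}

\section{Passing to an ultrapower}\label{S:ultra}

\subsection{Generic tuples}
The following statement is the main step in Theorem \ref{A}. A generic tuple in $M$ is at least as unconstrained as any tuple in $M^\omega$.

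\begin{thm}\label{generic}
Let $M$ be a II$_1$ factor and $S\in(M^\omega)_{\sa}^d$. Then
\[\Delta(X:M)\ge\Delta(S:M^\omega)\]
for a norm-comeager set of $X\in M_{\sa}^d$. In particular, $\bone(M)\ge\bone(M^\omega)$.
\end{thm}

\begin{proof}
Fix a rational number $s<\Delta(S:M^\omega)$. Let $E_k$ be the set of $X\in M_{\sa}^d$ which have a system of size $k$ with $c_k(J_X,J_Y)\ge d-s$. By Lemmas \ref{relations} and \ref{mult}(i),
\[\{X:\Delta(X:M)<s\}\subset\bigcup_kE_k.\]
It suffices to show that each $E_k$ is nowhere dense.

Suppose that the closure of $E_k$ contains a ball centered at $X_0$. Represent $S$ by a bounded sequence of self-adjoint tuples $S_i$. For each sufficiently small $r$, we can choose $X_i\in E_k$ within distance $1/i$ of $X_0+rS_i$. Let $(Y_i,f^{(i)})$ be corresponding systems of size $k$.

The sequence $(X_i)$ represents $X=X_0+rS$, and $(Y_i)$ represents a tuple of contractions $Y$ in $M^\omega$. The $f^{(i)}$ lie in a compact subset of a finite-dimensional space, so they converge along $\omega$ to some $f$. Then $(Y,f)$ is a system for $X$.

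The Jacobians converge in $*$-distribution, since their moments are polynomials in the coefficients of $f^{(i)}$, their conjugates, and the moments of $(X_i,Y_i)$. Lemma \ref{mult}(iii) gives $c_k(J_X,J_Y)\ge d-s$ for the limit system. Therefore
\[\Delta(X_0+rS:M^\omega)\le s\]
for all sufficiently small $r$. This contradicts Lemma \ref{pencil}, applied in $M^\omega$.

The last assertion follows from Baire's theorem and \eqref{sup}.
\end{proof}

\subsection{Other models of the theory}
The \emph{type} of a tuple records the values of all first-order formulas at that tuple. In particular, it determines the distribution. We use the fact that ultraproducts along $\omega$ are countably saturated \cite{FHS2}, through the following consequences.
\begin{enumerate}[(S1)]
\item If $Q\equiv M$, then the type of any finite tuple in $Q$ is realized in $M^\omega$.
\item If $X$ in $M^\omega$ has the same type as $X'$ in $Q$, then for every finite tuple $Y'$ in $Q$ there is $Y$ in $M^\omega$ such that $(X,Y)$ and $(X',Y')$ have the same type.
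\item If $Y_i$ are uniformly bounded tuples in $M^\omega$ and $X$ is a fixed tuple there, then there is $Y$ in $M^\omega$, with the same bound, such that the distribution of $(X,Y)$ is the $\omega$-limit of those of $(X,Y_i)$.
\end{enumerate}

\begin{lem}\label{theory}
If $Q\equiv M$, then $\bone(Q^\omega)=\bone(M^\omega)$.
\end{lem}

\begin{proof}
Given $X$ in $M^\omega$, use (S1) to choose $X'$ in $Q^\omega$ of the same type. By (S2), every system for either tuple corresponds to a system for the other whose Jacobian has the same distribution. Lemma \ref{relations} gives $\Delta(X:M^\omega)=\Delta(X':Q^\omega)$. Now use \eqref{sup} and symmetry.
\end{proof}

\subsection{The value on an ultrapower}
It remains to exclude finite nonzero values; compare the dichotomy in \cite{HKSY}. For ultrapowers, this follows from another application of Lemma \ref{mult} and the theorem of Popa and Vaes.

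\begin{thm}[{\cite{PV}}]\label{PV}
Let $M$ be a II$_1$ factor. Every derivation $M\to\cU$ which is continuous from the norm topology to the measure topology is inner.
\end{thm}

Let $V(t,\eta)\subset\cU$ be the set of sums of an operator of norm at most $t$ and an operator of rank at most $\eta$. These sets form a base of neighborhoods of $0$ in the measure topology.

\begin{prop}\label{dich}
Let $\cM=M^\omega$. If $\bone(\cM)<\infty$, then $\bone(\cM)=0$.
\end{prop}

\begin{proof}
In this proof $N$, $\cU$ and $\Omega$ refer to $\cM$. Let $D:\cM\to\cU$ be a derivation. By Theorem \ref{PV} and Thom's criterion \cite[\S\S3--4]{Thom}, it is enough to show that $D$ is continuous.

Fix $\eta>0$. Since $\dim\Omega<\infty$, there is a self-adjoint tuple $A$ such that $\Omega/\sum N\,da_j$ has dimension less than $\eta$. For $x\in\cM_{\sa}$, consider the left ideal
\[I=\Bigl\{\mu\in N:\mu\,dx\in\sum N\,da_j\Bigr\}.\]
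The module $N/I$ embeds in $\Omega/\sum N\,da_j$, so $\dim I>1-\eta$. Write the Jacobian of a system for $(x,A)$ as $(J_x\ J_A\ J_Y)$. By Lemma \ref{relations}, $I$ is the directed union of the modules $\{\lambda J_x:\lambda J_Y=0\}$. By Lemma \ref{mult}(i), $\cM_{\sa}$ is therefore the union of the sets
\[E_k=\{x:(x,A)\text{ has a system of size }k\text{ with }c_k(J_x,J_Y)\ge1-\eta\}.\]

Each $E_k$ is norm-closed. Indeed, suppose that $x_i\to x$, with systems $(Y_i,f^{(i)})$. Choose $Y$ by (S3), put $f=\lim_\omega f^{(i)}$, and apply Lemma \ref{mult}(iii). By Baire's theorem, some $E_k$ contains a closed ball, of radius $r$ say.

For $x$ in this ball, take $p$ and $\lambda$ from Lemma \ref{mult}(ii). Applying $D$ to the equations and multiplying by $\lambda$ gives
\[p\,Dx=-\lambda J_A\,DA.\]
Choose a projection $p'\in N$ of trace at least $1-\eta$ such that all $(Da_j)p'$ are bounded. The norm of $\lambda J_A$ is bounded independently of $x$ in the ball. Hence $\|p(Dx)p'\|\le C$ for a constant $C$, and $Dx\in V(C,2\eta)$.

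Taking differences and rescaling, we obtain $Dy\in V(2C\|y\|/r,4\eta)$ for every self-adjoint $y$. As $\eta$ was arbitrary, $D$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $Q\equiv M$, then Theorem \ref{generic} and Lemma \ref{theory} give
\[\bone(Q)\ge\bone(Q^\omega)=\bone(M^\omega).\]
Equality holds for $Q=M^\omega$. The value is $0$ or $\infty$ by Proposition \ref{dich}.
\end{proof}

\section{Lagrangian submanifolds in high dimension}\label{S:lag}

For a subset $E$ of a Euclidean space, let $P_\eps(E)$ be the largest number of points of $E$ at pairwise distance at least $\eps$. The goal of this section is the following estimate.

\begin{thm}\label{lag}
Let $\Phi(x,w)$ be a real polynomial of degree at most $D\ge1$ on $\RR^a\times\RR^b$. For $\rho\ge1$ and $0<\eps\le1$, put
\[\Sigma=\bigl\{(x,\nabla_x\Phi(x,w)):\ |x|,|w|,|\nabla_x\Phi(x,w)|\le\rho,\ \ |\nabla_w\Phi(x,w)|\le\eps^2\bigr\}\subset\RR^{2a}.\]
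Then
\[P_\eps(\Sigma)\le(50D\rho)^{2(a+b)}\,\eps^{-a}.\]
\end{thm}

The bound does not depend on the coefficients of $\Phi$, and the number $b$ of auxiliary variables does not enter the power of $\eps$.

\subsection{Volumes and Jacobians}
Let $v_p$ be the volume of the unit ball in $\RR^p$.

\begin{lem}\label{bezout}
Let $G:\RR^p\to\RR^{2p}$ be an injective polynomial immersion of degree at most $D$. The part of its image in the ball of radius $r$ has $p$-dimensional volume at most $(4Dr)^pv_p$.
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, the Jacobian of $G$ is at most the sum of the absolute Jacobians of its $\binom{2p}{p}\le4^p$ coordinate projections to $\RR^p$. By B\'ezout's inequality, a point has at most $D^p$ nondegenerate preimages under each projection. The area formula bounds the contribution of each projection by $D^pr^pv_p$.
\end{proof}

We write $\pi_V$ for the orthogonal projection onto a subspace $V$.

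\begin{lem}\label{jacobian}
Let $\pi$ be an orthogonal projection of a Euclidean space, and put $T=\eps\pi+(1-\pi)$. The Jacobian of $T$ on a subspace $V$ is at least $\eps^{\Tr(\pi_V\pi)}$.
\end{lem}

\begin{proof}
Let $t_j\in[0,1]$ be the eigenvalues of $\pi_V\pi|_V$. The squared Jacobian is $\prod_j(1-t_j+t_j\eps^2)$. By the weighted arithmetic--geometric mean inequality, the $j$th factor is at least $\eps^{2t_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{lag}}
Put $q=a+b$ and $\Psi(x,w)=\eps^{-2}\Phi(\eps x,w)$. Let $L\subset\RR^{2q}$ be the graph of $\nabla\Psi$. We use coordinates $(x,w,\mu,\nu)$ on $\RR^{2q}$, where $\mu$ and $\nu$ are dual to $x$ and $w$. Let $\pi$ be the projection onto the coordinates $(x,\mu)$, and put $T=\eps\pi+(1-\pi)$.

Each point of $\Sigma$, together with a corresponding $w$, gives the point
\[z=(\eps^{-1}x,\ w,\ \eps^{-1}\nabla_x\Phi,\ \eps^{-2}\nabla_w\Phi)\in L,\]
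and $|Tz|\le2\rho$. So there are $P=P_\eps(\Sigma)$ such points at pairwise distance at least $1$. The union $W$ of the open balls of radius $1/2$ about them has volume $P\,2^{-2q}v_{2q}$. We bound this volume using the normal bundle
\[\mathcal N=\{(z,u):z\in L,\ u\perp T_zL\}\subset\RR^{2q}\times\RR^{2q}.\]

Since $L$ is closed, each point of $W$ has a nearest point $z\in L$. It can thus be written as $z+u$ with $(z,u)\in\mathcal N$, $|u|\le1/2$ and $|Tz|\le2\rho+1$. Let $\mathcal N_0$ be the part of $\mathcal N$ where $|(Tz,u)|\le4\rho$. The map $(z,u)\mapsto z+u$ is $\sqrt2$-Lipschitz, and so
\begin{equation}\label{tube}
\vol(W)\le2^q\vol_{2q}(\mathcal N_0).
\end{equation}

Next we use the fact that $L$ is Lagrangian. A tangent space $\ell$ of $L$ is the graph of a symmetric matrix. The isometry $(x,w,\mu,\nu)\mapsto(-\mu,-\nu,x,w)$ therefore takes $\ell$ to $\ell^\perp$. It also commutes with $\pi$. It follows that
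\[\Tr(\pi_\ell\pi)=\Tr(\pi_{\ell^\perp}\pi)=\tfrac12\Tr\pi=a.\]
A tangent space $V$ of $\mathcal N$ lies in $\ell\oplus\RR^{2q}$ for some such $\ell$, so $\Tr(\pi_V(\pi\oplus0))\le a$. By Lemma \ref{jacobian},
\begin{equation}\label{shrink}
\vol_{2q}(\mathcal N_0)\le\eps^{-a}\vol_{2q}((T\oplus1)\mathcal N_0).
\end{equation}

Finally, $(T\oplus1)\mathcal N$ is parametrized by the injective polynomial immersion
\[(y,\zeta)\mapsto\bigl(T(y,\nabla\Psi(y)),\ (-\nabla^2\Psi(y)\zeta,\zeta)\bigr),\qquad y,\zeta\in\RR^q,\]
of degree at most $D$. By Lemma \ref{bezout}, the volume on the right of \eqref{shrink} is at most $(16D\rho)^{2q}v_{2q}$. Combining this with \eqref{tube} and \eqref{shrink} gives $P\le(32\sqrt2\,D\rho)^{2q}\eps^{-a}$, which proves the theorem. \qed

\section{Lower bounds from matrix approximations}\label{S:micro}

\subsection{Free entropy dimension}
Let $H_n$ be the real vector space of self-adjoint $n\times n$ matrices. We give it the inner product $\tr(AB)$, where $\tr$ is the normalized trace. Its dimension is $n^2$.

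Let $X\in M_{\sa}^d$, and let $Y\in M_{\sa}^e$ be a tuple of contractions. Call $(A,B)\in H_n^d\times H_n^e$ an \emph{$(R,\ell,\gamma)$-microstate} if $\|A_j\|\le R$, $\|B_j\|\le1$, and its moments of degree at most $\ell$ differ from those of $(X,Y)$ by less than $\gamma$. Let $\Gamma_R(X:Y;\ell,\gamma,n)$ be the set of first components $A$ of these microstates. Define
\[\delta_0(X:M)=\sup_R\ \limsup_{\eps\to0}\ \inf_{Y,\ell,\gamma}\ \limsup_{n\to\infty}\ \frac{\log P_\eps(\Gamma_R(X:Y;\ell,\gamma,n))}{n^2\log(1/\eps)}.\]
With $Y$ omitted, this is Jung's packing formula \cite{Ju1} for Voiculescu's $\delta_0(X)$ \cite{Voi}.

\begin{lem}\label{presence}
The number $\delta_0(X:M)$ depends only on the type of $X$. If $X$ generates $M$, it equals $\delta_0(X)$.
\end{lem}

\begin{proof}
Suppose that $X'$ in $M'$ has the same type as $X$, and fix $Y',\ell,\gamma$. There are self-adjoint contractions $Y$ in $M$ such that the moments of $(X,Y)$ and $(X',Y')$ of degree at most $\ell$ differ by less than $\gamma/2$. This is because the infimum of that difference over $Y$ is a formula in $X$. Thus
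\[\Gamma_R(X:Y;\ell,\gamma/2,n)\subset\Gamma_R(X':Y';\ell,\gamma,n).\]
The first assertion follows by symmetry.

Now suppose that $X$ generates $M$. Let $h$ be the nearest point retraction of $\RR$ onto $[-1,1]$. Each $y_j$ can be approximated in $L^2$ by $h(g_j(X))$, where $g_j$ is a self-adjoint polynomial. Given $(R,\ell,\gamma)$, choose these approximations sufficiently well. Then every sufficiently accurate microstate $A$ for $X$ extends to an $(R,\ell,\gamma)$-microstate, by setting $B_j=h(g_j(A))$.
\end{proof}

\subsection{Counting constraints}
\begin{prop}\label{sard}
For every self-adjoint tuple $X$ in a II$_1$ factor $M$, we have $\delta_0(X:M)\le\Delta(X:M)$.
\end{prop}

\begin{proof}
Fix a system $(Y,f)$ for $X$, and put $c=\rk J-\rk J_Y$. By Lemma \ref{relations}, it suffices to show that $\delta_0(X:M)\le d-c$. Fix $R$ and $\eta>0$. Choose $\kappa\in(0,1]$ so that
\[\Tr1_{(4\kappa^2,\infty)}(JJ^*)>\rk J-\eta,\]
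and let $0<\eps\le\kappa$.

The polynomials $f$ define a real polynomial map $F:H_n^d\times H_n^e\to H_n^m$. Write its derivative at $(A,B)$ as $F'=(F'_A\ \ F'_B)$. The complexification of $F'$ is the matrix $(\partial_jf_i(A,B))$, where $u\otimes v^{\op}$ acts on $M_n(\CC)$ by $Z\mapsto uZv$. That operator has trace $n^2\tr(u)\tr(v)$.

Consider the eigenvalue counting measures of $F'F'^{\,T}$ and $F'_BF'^{\,T}_B$, divided by $n^2$. Their supports are uniformly bounded over all microstates. As $\ell\to\infty$ and $\gamma\to0$, their moments converge, uniformly in $n$ and in the microstate, to the moments of $JJ^*$ and $J_YJ_Y^*$. So the measures converge weakly. Measures of open sets are lower semicontinuous under weak convergence. We can therefore choose $\ell$ and $\gamma$ so that at every $(R,\ell,\gamma)$-microstate:
\begin{itemize}
\item $|F(A,B)|\le\eps^2/2$;
\item the spectral subspace of $F'F'^{\,T}$ for $(4\kappa^2,\infty)$ has dimension at least $(\rk J-\eta)n^2$;
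\item the spectral subspace of $F'_BF'^{\,T}_B$ for $[0,\eps^4/4)$ has dimension at least $(m-\rk J_Y-\eta)n^2$.
\end{itemize}
The intersection $\Lambda\subset H_n^m$ of these two subspaces has dimension at least $(c-2\eta)n^2$. For $\lambda\in\Lambda$, we have
\[|F'^{\,T}_B\lambda|\le\tfrac12\eps^2|\lambda|,\qquad|F'^{\,T}_A\lambda|\ge\kappa|\lambda|.\]

Now apply Theorem \ref{lag} with $x=A$, $w=(B,\lambda)$ and
\[\Phi(A,B,\lambda)=\langle\lambda,F(A,B)\rangle,\qquad\rho=R\sqrt d+\sqrt{e+1}.\]
Here $\nabla_x\Phi=F'^{\,T}_A\lambda$ and $\nabla_w\Phi=(F'^{\,T}_B\lambda,F)$. For each $A$ in $\Gamma=\Gamma_R(X:Y;\ell,\gamma,n)$, choose a corresponding $B$. The set $\Sigma$ then contains all pairs $(A,\mu)$ with $\mu\in F'^{\,T}_A\Lambda$ and $|\mu|\le\kappa$.

A ball of radius $\kappa$ in dimension $p$ contains at least $(\kappa/\eps)^p$ points at pairwise distance at least $\eps$. Therefore
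\[P_\eps(\Gamma)\,(\kappa/\eps)^{(c-2\eta)n^2}\le P_\eps(\Sigma)\le C^{n^2}\eps^{-dn^2},\]
where $C$ depends only on $R$ and the system. Neither $C$ nor $\kappa$ depends on $\eps$ or $n$. Taking logarithms and letting $\eps\to0$ gives the upper bound $d-c+2\eta$. Since $R$ and $\eta$ were arbitrary, the proof is complete.
\end{proof}

\section{Applications to first-order theories}\label{S:final}

For matrix ultraproducts we need a type with many microstates. The following compactness argument is in the spirit of \cite{Jek}.

\begin{lem}\label{matrix}
Let $n_i\to\infty$. For every $d$, there is a factor $Q\equiv\prod_\omega M_{n_i}(\CC)$ containing a self-adjoint $d$-tuple $X$ with $\delta_0(X:Q)=d$.
\end{lem}

\begin{proof}
The types of $d$-tuples of self-adjoint contractions in tracial von Neumann algebras form a compact metrizable space. Let $\mathcal B_n$ be the operator norm unit ball in $H_n$. Let $\sigma_i$ be the law of the type, computed in $M_{n_i}(\CC)$, of a uniformly random point of $\mathcal B_{n_i}^d$.

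Choose a type in the support of $\sigma=\lim_\omega\sigma_i$, and realize it by a tuple $X$ in an algebra $Q$. Every sentence is constant on the support of each $\sigma_i$. By \L o\'s's theorem, $Q$ is elementarily equivalent to the ultraproduct.

Fix $Y,\ell,\gamma$. The existence of self-adjoint contractions which complete a tuple to an approximation of $(X,Y)$, to within $\gamma$ in degree at most $\ell$, defines an open neighborhood of the type of $X$. This neighborhood has positive $\sigma$-measure. So there is $\theta>0$ such that, for $\omega$-almost every $i$, the set $\Gamma_1(X:Y;\ell,\gamma,n_i)$ fills at least a fraction $\theta$ of $\mathcal B_{n_i}^d$.

For large $n$, a Gaussian matrix in $H_n$ satisfies $\|A\|\le3|A|$ with probability at least $1/2$. Hence $\vol(\mathcal B_n)\ge\frac12\,3^{-n^2}v_{n^2}$. Comparing volumes, we find
\[P_\eps(\Gamma_1(X:Y;\ell,\gamma,n_i))\ge\theta\,2^{-d}(3\eps)^{-dn_i^2}.\]
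Thus $\delta_0(X:Q)\ge d$. The reverse inequality follows from Proposition \ref{sard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Use (S1) to realize the type of $X$ by a tuple $S$ in $M^\omega$. By Proposition \ref{sard} and Lemma \ref{presence},
\begin{equation}\label{transfer}
\Delta(S:M^\omega)\ge\delta_0(S:M^\omega)=\delta_0(X:Q).
\end{equation}
The right side is greater than $1$, so $\bone(M^\omega)>0$ by \eqref{sup}. Theorem \ref{A} gives $\bone(M)\ge\bone(M^\omega)=\infty$.

The factor $L\FF_d$ is generated by a free semicircular family $X$ with $\delta_0(X)=d$ \cite{Voi}, so it satisfies the hypothesis by Lemma \ref{presence}. Matrix ultraproducts are covered by Lemma \ref{matrix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In either case, there are $Q\equiv M$ and a $d$-tuple in $Q$ for which the right side of \eqref{transfer} equals $d$. By Theorem \ref{generic}, $\Delta(X:M)=d$ for a comeager set of $X\in M_{\sa}^d$.

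For such an $X$, the map $N^d\to\Omega$ given by $dX$ has kernel of dimension zero. A nonzero submodule of $N^d$ has positive dimension, so this map is injective. The ring $\cU$ is flat over $N$ \cite[Theorem 8.22]{Luck}, so $\cU^d\to\cU\otimes_N\Omega$ is injective too. It is also self-injective \cite[\S3]{Thom}. Hence the map $\cU^d\to\cU$ sending the standard basis to $\xi_1,\dots,\xi_d$ extends to a $\cU$-linear map $\varphi:\cU\otimes_N\Omega\to\cU$. The required derivation is $Dx=\varphi(1\otimes dx)$.
\end{proof}

\begin{thebibliography}{HKSY}

\bibitem[CIK]{CIK} I.~Chifan, A.~Ioana and S.~Kunnawalkam Elayavalli, \emph{An exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem[CS]{CS} A.~Connes and D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005); arXiv:math/0309343.

\bibitem[FHS2]{FHS2} I.~Farah, B.~Hart and D.~Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014).

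\bibitem[FHS3]{FHS3} I.~Farah, B.~Hart and D.~Sherman, \emph{Model theory of operator algebras III: elementary equivalence and II$_1$ factors}, Bull. Lond. Math. Soc. \textbf{46} (2014), 609--628.

\bibitem[HKSY]{HKSY} J.~Huang, K.~Kudaybergenov, F.~Sukochev and B.~Yan, \emph{Derivations and the first $L^2$-cohomology of free group factors}, arXiv:2611.32121 (2026).

\bibitem[Jek]{Jek} D.~Jekel, \emph{Covering entropy for types in tracial W$^*$-algebras}, J. Log. Anal. \textbf{15} (2023).

\bibitem[Ju1]{Ju1} K.~Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. \textbf{211} (2003).

\bibitem[Ju2]{Ju2} K.~Jung, \emph{The rank theorem and $L^2$-invariants in free entropy: global upper bounds}, preprint (2016).

\bibitem[L\"u]{Luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[OAI]{OAI} OpenAI, \emph{An isomorphism of the free group factors}, preprint (2026), github.com/openai/math.

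\bibitem[PV]{PV} S.~Popa and S.~Vaes, \emph{Vanishing of the continuous first cohomology for II$_1$ factors}, Int. Math. Res. Not. (2015).

\bibitem[Th]{Thom} A.~Thom, \emph{$L^2$-cohomology for von Neumann algebras}, Geom. Funct. Anal. \textbf{18} (2008); arXiv:math/0601447.

\bibitem[Voi]{Voi} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem[Yom]{Yom} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983).

\end{thebibliography}
\end{document}
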